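\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Binomial coefficients and non-vanishing of $p$-adic $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\ge1$ and $\varepsilon>0$. We show that almost every prime $m$ has the following property: for all primes $p$ outside a set of upper density at most $\exp(-(\log m)^{1/5})$, the value $L_p(k,\chi\omega^{1-k})$ is a $p$-adic unit for at least $m^{1-\varepsilon}$ Dirichlet characters $\chi$ modulo $m$. For every large prime $m$ we obtain a similar result with exponent $1/3-\varepsilon$. When $k=1$, these $L$-values govern the binomial coefficients $\binom{p-1}{\lfloor pc/m\rfloor}$ modulo $p^2$. The results are unconditional.
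\end{abstract}

\subjclass[2020]{Primary 11B68; Secondary 11B65, 11J82, 11S40}
\maketitle

\section{Introduction}

For a prime $p$ and a modulus $m$ with $p\nmid 2m$, the product of the numbers $\binom{p-1}{\lfloor pc/m\rfloor}$ over $0<c<m$ was evaluated modulo $p^2$ by A. Granville [G]. The individual factors are tied to Bernoulli polynomials by
\begin{equation}\label{binom}
(-1)^{\lfloor pc/m\rfloor}\binom{p-1}{\lfloor pc/m\rfloor}
\equiv1+p\Big(B_{p-1}\Big(\Big\{\frac{pc}m\Big\}\Big)-B_{p-1}\Big)\pmod{p^2}
\end{equation}
(see [Su, \S3]). Suppose that $m=d$ is the discriminant of a real quadratic field with class number $h$ and fundamental unit $\epsilon$, and write $\epsilon^{p-(\frac dp)}=(v+u\sqrt d)/2$. Extending a result in [GS], Z.-W. Sun [Su, Theorem 1.3] proved that
\begin{equation}\label{sun}
\sum_{c=1}^{d-1}\Big(\frac dc\Big)\Big(B_{p-1}\Big(\frac cd\Big)-B_{p-1}\Big)\equiv\pm\, dh\,\frac up\pmod p .
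\end{equation}
From this he obtained the two parts of Granville's product on which $(\frac dc)=1$ and $(\frac dc)=-1$. They differ modulo $p^2$ exactly when \eqref{sun} is nonzero.

Sums such as \eqref{sun} should vanish for very few $p$, but it is hard even to show that they are nonzero infinitely often. For $d=5$ the exceptional primes are the Wall--Sun--Sun primes. Progress came only recently, through a determinant method of T. Matsusaka [M]. With it H. Bachmann [Ba] found infinitely many non-Wieferich and non-Wolstenholme primes, V. Ogarko [O] showed that more than a third of the primes are non-Wieferich, and Y. Nishibuchi [N] showed that at least $4.07\%$ of the primes are non-Wall--Sun--Sun. These proofs concern particular small moduli and depend on a favourable comparison of numerical constants. Here we treat all large prime moduli and all weights, with an exceptional set of primes whose density tends to zero as the modulus grows.

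We fix an integer $k\ge1$; implied constants depend only on $k$ unless indicated otherwise. The letter $m$ now denotes an odd prime, and \emph{$p$ always denotes a prime with $p>k+1$ and $p\nmid m(m-1)$}. For $c\in\Z$ and a Dirichlet character $\chi$ modulo $m$ with values in $\overline\Q_p$, put
\[
\beta_p(c)=B_{p-k}\Big(\Big\{\frac cm\Big\}\Big)-B_{p-k},
\qquad S_p(\chi)=\sum_{c=1}^{m-1}\chi(c)\beta_p(c).
\]
These numbers are $p$-integral by the theorem of Clausen and von Staudt, and
\begin{equation}\label{parity}
\beta_p(-c)=(-1)^{k-1}\beta_p(c).
\end{equation}
Let $\omega$ be the Teichm\"uller character. For $\chi\ne1$ the generalized Bernoulli number $B_{p-k,\chi}$ equals $m^{p-k-1}S_p(\chi)$, so by [W, Theorem 5.11 and Corollary 5.13] the Kubota--Leopoldt $L$-function satisfies
\[
L_p(k,\chi\omega^{1-k})\equiv L_p(1+k-p,\chi\omega^{1-k})\equiv\frac{S_p(\chi)}{km^k}\pmod p .
\]
We study
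\[
N(m,p)=\#\{\chi\ne1\ (\mathrm{mod}\ m):\ L_p(k,\chi\omega^{1-k})\text{ is a $p$-adic unit}\},
\]
which is also the number of $\chi\neq1$ for which $S_p(\chi)$ is a unit. By \eqref{parity} it is less than $m/2$. The following is our principal theorem.

\begin{theorem}\label{main}
{\rm(i)} Let $0<\varepsilon<1$. For all primes $m$ outside a set of relative density zero, and for all $x\ge m^3$, we have
\[
\#\{p\le x:\ N(m,p)<m^{1-\varepsilon}\}\le\exp\big(-(\log m)^{1/5}\big)\,\pi(x).
\]

{\rm(ii)} For every odd prime $m$, every positive integer $R$ and all $x\ge m^3$, we have
\[
\#\{p\le x:\ N(m,p)<R\}\ll\frac{R^3\log m}m\,\pi(x).
\]
\end{theorem}

\begin{remark}
In the other direction, where $p$ is fixed and the modulus $m$ grows, A. Burungale and H.-S. Sun [BS] found about $m^{1/2}$ characters whose critical $L$-value is prime to $p$. In Theorem \ref{main} the prime $p$ may be arbitrarily large in terms of $m$, and we know of no published bound of this kind in that range.

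The theorem does not reach a character chosen in advance. In particular, we do not prove that \eqref{sun} is nonzero for infinitely many $p$ for every real quadratic field.
\end{remark}

Theorem \ref{main} rests on two further results. The first says that the numbers $\beta_p(c)$ seldom satisfy a short linear relation invariant under dilation. Let $\F=\overline\F_p$ be the residue field of $\overline\Q_p$, and let $\bar b$ denote an inverse of $b$ modulo $m$. For $\mathcal B\subseteq\{1,\ldots,m-1\}$ set
\[
V_p(\mathcal B)=\Big\{(e_b)\in\F^{\mathcal B}:\ \sum_{b\in\mathcal B}e_b\,\beta_p(\bar bc)=0\text{ in $\F$ for all }c\in\Z\Big\}.
\]

\begin{theorem}\label{rel}
Let $\mathcal B\subseteq\{1,\ldots,m-1\}$ have $w\ge1$ elements with sum $\Delta$. Then for all $x\ge m$ we have
\[
\sum_{p\le x}\dim V_p(\mathcal B)\,\log p\ll\frac{w^2\Delta\log m}m\,x .
\]
\end{theorem}

\begin{example}
Take $k=1$ and $\mathcal B=\{1,2\}$. By \eqref{binom}, \eqref{parity} and Theorem \ref{rel}, the primes $p$ such that
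\[
\binom{p-1}{\lfloor 2pc/m\rfloor}\equiv\pm\binom{p-1}{\lfloor pc/m\rfloor}\pmod{p^2}\qquad\text{for all }0<c<\frac m2
\]
have upper density $O((\log m)/m)$. For $m=5$ this condition defines the Wall--Sun--Sun primes, by \eqref{sun}.
\end{example}

The second result supplies a character of large order. We write $\nu(n)$ for the number of distinct prime factors of $n$.

\begin{theorem}\label{order}
Let $n$ be the largest odd divisor of $m-1$, let $w=2^{\nu(n)}$, and let $x\ge m^3$. For all $p\le x$, with
\[
O\big(w^3m^{-1/w}(\log m)\,\pi(x)\big)
\]
exceptions, there is a character $\chi$ modulo $m$ of order divisible by $n$ such that $S_p(\chi)$ is a $p$-adic unit.
\end{theorem}

From [M] and [Ba] we take the principle of finding one matrix whose rank drops modulo every exceptional prime. Our matrix is different from theirs. It records Taylor expansions of polylogarithms at all the primitive $m$th roots of unity. With so many points, the expansions can be much shorter than $x$, and this removes the need to compare constants.

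Several other ingredients are borrowed. The rational functions $\ell_k$ below come from the theory of $p$-adic polylogarithms (R. Coleman [C], A. Besser [Be]). The differential equation of the truncated logarithm was exploited by D. R. Heath-Brown [H]. Lemma \ref{zero} is a multiplicity estimate of Shidlovsky's type (cf. [BB]). The use of Frobenius conjugates of a character is familiar from the work of L. C. Washington and W. Sinnott (see [Si]).

Section 2 contains three lemmas, and the theorems are proved in Section 3.

\section{On the sum $\sum_{0<j<p}X^j/j^k$ near roots of unity}

Let $\theta=X\,d/dX$. For $i\ge0$ define
\[
\ell_i(X)=\frac1{1-X^p}\sum_{j=1}^{p-1}\frac{X^j}{j^i}\ \in\F(X).
\]
Since $\theta X^p=0$, we have
\begin{equation}\label{ode}
\theta\ell_i=\ell_{i-1}\quad(i\ge1),\qquad \ell_0(X)=\frac X{1-X}-\frac{X^p}{1-X^p}.
\end{equation}
In this section $\mathcal B$, $w$ and $\Delta$ are as in Theorem \ref{rel}.

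\begin{lemma}\label{value}
If $(e_b)\in V_p(\mathcal B)$, then $f(X)=\sum_{b\in\mathcal B}e_b\,\ell_k(X^b)$ vanishes at every primitive $m$th root of unity $\zeta\in\F$.
\end{lemma}

\begin{proof}
For any $c\in\Z$, the usual formula for power sums gives
\[
\sum_{\substack{0<j<p\\ j\equiv c\ (\mathrm{mod}\ m)}}j^{p-k-1}
=\frac{m^{p-k-1}}{p-k}\bigg(B_{p-k}\Big(\frac pm+\Big\{\frac{c-p}m\Big\}\Big)-B_{p-k}\Big(\Big\{\frac cm\Big\}\Big)\bigg).
\]
The polynomial $B_{p-k}(X)-B_{p-k}$ has $p$-integral coefficients. Hence
\[
\sum_{\substack{0<j<p\\ j\equiv c\ (\mathrm{mod}\ m)}}\frac1{j^k}\equiv\frac{\beta_p(c)-\beta_p(c-p)}{km^k}\pmod p;
\]
for $k=1$ this is [Su, Theorem 2.1]. Multiply by $\zeta^c$, sum over $c$ modulo $m$, and divide by $1-\zeta^p\ne0$. We get
\[
km^k\,\ell_k(\zeta)=\sum_{c\ \mathrm{mod}\ m}\beta_p(c)\zeta^c .
\]
Applying this to each $\zeta^b$ yields $km^kf(\zeta)=\sum_c\zeta^c\sum_be_b\beta_p(\bar bc)=0$.
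\end{proof}

Now let $\zeta\in\C$ be a primitive $m$th root of unity, and put $X=\zeta(1+z)$, so that $\theta=(1+z)\,d/dz$. Define $u_0,\ldots,u_k$ and $v_b$ $(b\in\mathcal B)$ in $\Q(\zeta)[[z]]$ by
\begin{equation}\label{system}
\theta u_0=0,\qquad\theta u_i=-u_{i-1}\ \ (1\le i\le k),\qquad\theta v_b=\frac{X^b}{1-X^b}\,u_{k-1},
\end{equation}
where at $z=0$ we have $u_0=1$ and all the other series vanish. Thus $u_i=(-\log(1+z))^i/i!$. The series $v_b$ depend on $\zeta$.

For a tuple $\mathbf P=(P_0,\ldots,P_k,(Q_b)_{b\in\mathcal B})$ of $r=k+1+w$ polynomials in $X$, we set
\[
\Phi_\zeta(\mathbf P)=\sum_{i=0}^kP_i(X)u_i+\sum_{b\in\mathcal B}Q_b(X)v_b .
\]
If $p>T$, the same equations and initial values determine $u_i$, $v_b$ and $\Phi_\zeta(\mathbf P)$ in $\F[z]/(z^T)$, for a primitive $m$th root of unity $\zeta\in\F$ and polynomials over $\F$.

\begin{lemma}\label{kernel}
Let $x$ and $T$ be positive integers with $\max\{T,\Delta\}<p\le x$. Consider the tuples $\mathbf P$ of polynomials over $\F$ of degree less than $2\Delta x$ such that
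\[
\Phi_\zeta(\mathbf P)\equiv0\pmod{z^T}
\]
for every primitive $m$th root of unity $\zeta\in\F$. They form a vector space of dimension at least $\Delta x\dim V_p(\mathcal B)$.
\end{lemma}

\begin{proof}
Take $e=(e_b)\in V_p(\mathcal B)$, and let $f$ be as in Lemma \ref{value}. By \eqref{ode}, we have $\theta^if=\sum_be_bb^i\ell_{k-i}(X^b)$ for $0\le i\le k$. In particular,
\[
\theta^kf=\sum_be_bb^k\frac{X^b}{1-X^b}-g,
\qquad\text{where}\quad g=\sum_be_bb^k\frac{X^{bp}}{1-X^{bp}}.
\]
Note that $\theta g=0$, and that all these functions are regular at $\zeta$. In $\F[z]/(z^T)$ consider
\[
\Psi=\sum_{i=0}^{k-1}u_i\,\theta^if-u_k\,g-\sum_be_bb^kv_b .
\]
When $\theta$ is applied, the first sum telescopes by \eqref{system}, and we obtain
\[
\theta\Psi\equiv u_{k-1}\bigg(\theta^kf+g-\sum_be_bb^k\frac{X^b}{1-X^b}\bigg)=0\pmod{z^{T-1}}.
\]
As $T<p$, it follows that $\Psi$ equals its constant term $f(\zeta)$, which is zero by Lemma \ref{value}.

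Let $D=\prod_b(1-X^{bp})$. Then $D$, $Dg$ and the $D\,\theta^if$ are polynomials of degree at most $\Delta p\le\Delta x$. For $A\in\F[X]$ of degree less than $\Delta x$, put
\[
P_i=AD\,\theta^if\ \ (0\le i<k),\qquad P_k=-ADg,\qquad Q_b=-e_bb^kAD .
\]
These polynomials have degree less than $2\Delta x$ and do not depend on $\zeta$, and $\Phi_\zeta(\mathbf P)=AD\Psi=0$. The tuple $\mathbf P$ is bilinear in $A$ and $e$. The induced linear map on the tensor product is injective, as the components $Q_b$ show, because $D\ne0$ and $0<b<p$. This gives the stated dimension.
\end{proof}

In characteristic zero the corresponding space is trivial once $T$ is large enough.

\begin{lemma}\label{zero}
Let $\mathbf P\ne0$ be a tuple of complex polynomials of degree less than $L$. If $\Phi_\zeta(\mathbf P)\equiv0\pmod{z^T}$ for every primitive $m$th root of unity $\zeta\in\C$, then
\[
(m-1)(T-r+1)\le rL+r^2\Delta .
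\]
\end{lemma}

\begin{proof}
Put $E(X)=\prod_b(1-X^b)$ and $\Omega=\{X\in\C:XE(X)\ne0\}$. Every $\zeta$ lies in $\Omega$, and the solutions of \eqref{system} continue analytically along all paths in $\Omega$.

We first show that $\Phi_\zeta(\mathbf P)\ne0$ for each $\zeta$. If all the $Q_b$ vanish, this holds because $\log X$ is transcendental over $\C(X)$. Otherwise let $b$ be maximal with $Q_b\ne0$, and let $\eta$ be a primitive $b$th root of unity. Continue our functions to a point near $\eta$. The $u_i$, and the $v_{b'}$ with $b'<b$, are holomorphic at $\eta$. So a small loop around $\eta$ changes $\Phi_\zeta(\mathbf P)$ by
\[
-\frac{2\pi\sqrt{-1}}b\,u_{k-1}(\eta)\,Q_b(X).
\]
This is nonzero, since $\eta\neq\zeta$ and hence no branch of $\log(X/\zeta)$ vanishes at $\eta$. The claim follows.

The solutions $((U_i),(V_b))$ of \eqref{system} on the universal cover of $\Omega$, with arbitrary initial values, form a space of dimension $r$. Let $\mathcal V$ be the space of the corresponding functions $\sum P_iU_i+\sum Q_bV_b$. Choose a basis $\phi_1,\ldots,\phi_\rho$ of $\mathcal V$, where $1\le\rho\le r$, and form the Wronskian
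\[
W=\det(\theta^{j-1}\phi_l)_{1\le j,l\le\rho}\ne0 .
\]
The system \eqref{system} is strictly triangular. So monodromy acts unipotently on its solutions, and also on the quotient $\mathcal V$. Therefore $W$ is single-valued on $\Omega$.

By induction on $j$, for $\phi\in\mathcal V$ the function $E^j\theta^j\phi$ is a linear combination of the components of a solution, with polynomial coefficients of degree less than $L+j\Delta$. Those components are sums of iterated integrals of differentials with simple poles. Hence they grow at most like a power of a logarithm in sectors at $0$, at $\infty$ and at the zeros of $E$. It follows that the finite singularities of $E^{r^2}W$ are removable, and that $E^{r^2}W$ is a nonzero polynomial of degree at most $rL+r^2\Delta$.

For a given $\zeta$ we may take $\phi_1=\Phi_\zeta(\mathbf P)$, since a change of basis multiplies $W$ by a nonzero constant. Thus $W$ vanishes at $\zeta$ to order at least $T-r+1$. Counting zeros at the $m-1$ points $\zeta$ proves the lemma.
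\end{proof}

\section{Proofs of Theorems 1.1--1.3}

\begin{proof}[Proof of Theorem \ref{rel}]
We may assume that $x$ is an integer. Put
\[
r=k+1+w,\qquad L=2\Delta x,\qquad T=r+\Big\lceil\frac{rL+r^2\Delta}{m-1}\Big\rceil .
\]
Since $r\ll w<m\le x$, we have
\begin{equation}\label{T}
\Delta<\frac Lm<T\ll\frac{w\Delta x}m .
\end{equation}

Consider the linear map that sends a tuple $\mathbf P$ of polynomials of degree less than $L$ to the coefficients of $z^0,\ldots,z^{T-1}$ in the $m-1$ series $\Phi_\zeta(\mathbf P)$. Let $M$ be its matrix with respect to the monomial basis. It has $(m-1)T$ rows and $rL$ columns. Its entries lie in the cyclotomic field $K=\Q(e^{2\pi\sqrt{-1}/m})$, and each of them is the coefficient of $z^t$ in $X^ju_i$ or $X^jv_b$, for some $\zeta$ and some $t<T$, $j<L$. By Lemma \ref{zero} and the choice of $T$, the map is injective. So $M$ has a nonzero minor $\mathcal D$ of order $rL$.

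\smallskip\noindent\emph{Denominators.} The number $m/(1-\zeta^b)$ is an algebraic integer, and
\[
\frac1{1-X^b}=\sum_{j\ge0}\frac{\zeta^{bj}((1+z)^b-1)^j}{(1-\zeta^b)^{j+1}} .
\]
So $m^T$ clears the denominators of $X^b/(1-X^b)$ modulo $z^T$. Each $u_i$ and $v_b$ is obtained from \eqref{system} by at most $k$ integrations. Consequently, with
\[
\delta=m^T\operatorname{lcm}(1,\ldots,T)^k,
\]
the entries of $\delta M$ are algebraic integers. By Chebyshev's bound, $\log\delta\ll T\log m$.

\smallskip\noindent\emph{Size.} Let $|z|\le m^{-2}$. Then $|(1+z)^b-1|\le e^{1/m}-1\le2/m$, while $|1-\zeta^b|\ge4/m$. Hence $|1-X^b|\ge2/m$ and $|X^b/(1-X^b)|\le m$. On this disc we therefore have
\[
|u_i|\le1,\qquad|v_b|\le\frac{m\cdot m^{-2}}{1-m^{-2}}\le1,\qquad|X^j|\le e^{L/m^2}\le e^T\quad(j<L).
\]
By Cauchy's inequality, each entry of $M$ has absolute value at most $(em^2)^T$. The same holds for the conjugates of the entries, since an automorphism of $K$ only permutes the roots $\zeta$. Also $(rL)!\le(mT)^{rL}$. Thus $\alpha=\delta^{rL}\mathcal D$ is a nonzero algebraic integer, and all its conjugates $\alpha'$ satisfy
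\begin{equation}\label{size}
\log|\alpha'|\le rL\log\big(\delta\,mT(em^2)^T\big)\ll rLT\log m .
\end{equation}

\smallskip\noindent\emph{Divisibility.} Write $d_p=\dim V_p(\mathcal B)$. Let $T<p\le x$, let $\mathfrak p$ be a prime of $K$ above $p$, and embed its residue field in $\F$. As $p\nmid\delta$, we may reduce $M$ modulo $\mathfrak p$. The result is the matrix of the linear conditions in Lemma \ref{kernel}, which applies by \eqref{T}. So its kernel has dimension at least $\Delta xd_p$. The same is then true for the square submatrix defining $\mathcal D$, and the Smith normal form over the local ring at $\mathfrak p$ gives $\operatorname{ord}_{\mathfrak p}\mathcal D\ge\Delta xd_p$. This holds for every $\mathfrak p$ above $p$, and $p$ is unramified in $K$. Hence
\[
\prod_{T<p\le x}p^{\Delta xd_p}\quad\text{divides}\quad\alpha .
\]

Taking norms and using \eqref{size} with $L=2\Delta x$, we find that
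\[
\sum_{T<p\le x}d_p\log p\ll wT\log m .
\]
The primes $p\le T$ contribute $O(wT)$, because $d_p\le w$. The theorem now follows from \eqref{T}.
\end{proof}

We shall pass from weighted sums to cardinalities as follows. If $x\ge m^3$ and $\mathcal E$ is a set of primes not exceeding $x$ with $\sum_{p\in\mathcal E}\log p\le\gamma x$, then
\begin{equation}\label{count}
|\mathcal E|\le\sqrt x+\frac{2\gamma x}{\log x}\ll\Big(\gamma+\frac1m\Big)\pi(x).
\end{equation}

We also need to describe $V_p(\mathcal B)$ by characters. Since $p\nmid m-1$, the reductions of the $m-1$ characters $\chi$ are distinct and form a basis of the $\F$-valued functions on $(\Z/m\Z)^\times$. Moreover, $\beta_p(0)=0$ and
\[
\sum_{c=1}^{m-1}\chi(c)\sum_{b\in\mathcal B}e_b\beta_p(\bar bc)=S_p(\chi)\sum_{b\in\mathcal B}e_b\chi(b)\quad\text{in }\F.
\]
Therefore
\begin{equation}\label{fourier}
(e_b)\in V_p(\mathcal B)\iff\sum_{b\in\mathcal B}e_b\chi(b)=0\ \text{ whenever $S_p(\chi)$ is a unit.}
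\end{equation}

\begin{proof}[Proof of Theorem \ref{order}]
For each prime $q\mid n$ choose an integer $g_q$ of order $q$ modulo $m$. For a set $I$ of such primes put $g_I=\prod_{q\in I}g_q$. These $w$ integers have distinct odd orders modulo $m$, so $g_I\not\equiv\pm g_J\pmod m$ for $I\ne J$.

Let $H=\lfloor(m-1)^{1/w}\rfloor$, so that $H\ge m^{1/w}/4$ and $H^w<m$. Divide $[0,1)^w$ into $H^w$ equal cubes. Two of the $m$ points $(\{ag_I/m\})_I$ with $0\le a<m$ lie in the same cube. Taking their difference, we obtain an integer $a$ prime to $m$, signs $s_I=\pm1$, and distinct integers $b_I$ such that
\[
ag_I\equiv s_Ib_I\pmod m,\qquad0<b_I<m/H .
\]
The set $\mathcal B=\{b_I\}$ does not depend on $p$, and its sum is $\Delta\le4wm^{1-1/w}$. Put $e_{b_I}=(-1)^{|I|}s_I^{k-1}$.

Let $p$ be an exceptional prime, and let $\chi$ be any character for which $S_p(\chi)$ is a unit. Then $\chi(-1)=(-1)^{k-1}$ by \eqref{parity}, and hence
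\[
\sum_{b\in\mathcal B}e_b\chi(b)=\sum_I(-1)^{|I|}\chi(ag_I)=\chi(a)\prod_{q\mid n}(1-\chi(g_q)).
\]
The order of $\chi$ is not divisible by $n$. So for some prime $q\mid n$, the character $\chi$ is not injective on the Sylow $q$-subgroup of $(\Z/m\Z)^\times$. That subgroup is cyclic, whence $\chi(g_q)=1$ and the product vanishes.

By \eqref{fourier}, we conclude that $V_p(\mathcal B)\ne0$ for every exceptional $p$. Theorem \ref{rel} bounds the sum of $\log p$ over the exceptional $p\le x$ by $O(w^3m^{-1/w}x\log m)$, and \eqref{count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (ii). The estimate is trivial unless $2R<m$. Take $\mathcal B=\{1,\ldots,2R\}$, so that $w=2R$ and $\Delta\le3R^2$. If $N(m,p)<R$, then $S_p(\chi)$ is a unit for at most $R$ characters, the trivial one included. Then $\dim V_p(\mathcal B)\ge R$ by \eqref{fourier}. Theorem \ref{rel} gives
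\[
\sum_{\substack{p\le x\\ N(m,p)<R}}\log p\ll\frac{R^3\log m}m\,x,
\]
and (ii) follows from \eqref{count}.

For (i), let $\lambda(l)$ be the exponent of the group $(\Z/l\Z)^\times$. We use two known results. By a theorem of P. Erd\H os [E], $\nu(m-1)$ has normal order $\log\log m$ as $m$ runs over the primes. By [FPS, Theorem 5], for large $y$ and $Y\ge(\log\log y)^3$, the number of positive integers $l\le y$ with $\lambda(l)\le le^{-Y}$ is at most $y\exp(-0.69(Y\log Y)^{1/3})$. With $Y=\sqrt{\log y}$ this bound is $o(\pi(y))$.

Let $n$ be the largest odd divisor of $m-1$. The primes $m\equiv1\pmod{2^j}$ have density $2^{1-j}$, so $(m-1)/n\le\log m$ for almost all $m$. Also $\lambda(m-1)\le\lambda(n)(m-1)/n$. Thus, outside a set of primes $m$ of relative density zero,
\begin{equation}\label{typical}
\nu(n)\le1.1\log\log m\qquad\text{and}\qquad\lambda(n)\ge m^{1-\varepsilon/3}.
\end{equation}
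Fix a large $m$ satisfying \eqref{typical}, and let $x\ge m^3$. We discard two sets of primes $p\le x$.

The first consists of the exceptions in Theorem \ref{order}. Here $w=2^{\nu(n)}\le(\log m)^{0.77}$, so their number is
\[
O\big((\log m)^4\exp(-(\log m)^{0.23})\,\pi(x)\big).
\]

The second consists of the primes whose order modulo $n$ is less than $m^{1-\varepsilon}$. The group $(\Z/n\Z)^\times$ has a cyclic direct factor of order $\lambda(n)$. So for $l\mid\lambda(n)$, the proportion of its elements with order $l$ is at most $l/\lambda(n)$. Since $\lambda(n)$ has $O_\varepsilon(m^{\varepsilon/3})$ divisors, \eqref{typical} shows that the primes in question lie in $O_\varepsilon(m^{-\varepsilon/3}\varphi(n))$ reduced classes modulo $n$. By the Brun--Titchmarsh inequality [MV], each class contains at most $2x/(\varphi(n)\log(x/n))$ primes up to $x$. So the second set has $O_\varepsilon(m^{-\varepsilon/3}\pi(x))$ elements.

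For large $m$, the two sets together contain at most $\exp(-(\log m)^{1/5})\pi(x)$ primes. For any other $p\le x$, choose $\chi$ of order divisible by $n$ such that $S_p(\chi)$ is a unit. The residues of the $\beta_p(c)$ lie in $\F_p$, and so
\[
S_p(\chi^{p^j})=S_p(\chi)^{p^j}\ne0\quad\text{in }\F\qquad(j=0,1,2,\ldots).
\]
The characters $\chi^{p^j}$ are nontrivial. The number of distinct ones is at least the order of $p$ modulo $n$, which is at least $m^{1-\varepsilon}$. Hence $N(m,p)\ge m^{1-\varepsilon}$, and (i) is proved.
\end{proof}

\end{document}
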